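# A short proof of completeness for the nominal powerset semantics of first-order logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabbay showed that first-order logic with equality is sound for FOLeq algebras, and complete for one particular algebra of sets, the σ-powerset of the prime filters. We give a short, self-contained proof. The key observation is that this σ-powerset consists exactly of the sets that depend on finitely many variables under the inverse-image action of substitutions. Its algebraic laws then reduce to identities between substitutions. The proof applies to signatures of any cardinality and does not use the cut rule.

## 1. Introduction

### Previous results

In Gabbay's semantics [5], an open formula denotes an element of a *FOLeq algebra*, without reference to a valuation. His main theorem is that this semantics is sound, and that it is already complete for the algebra of sets $\mathrm{Pow}_\sigma(\mathit{Points})$, in which $\forall$ is an intersection. Numbers quoted from [5] refer to the arXiv version.

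Completeness for the class of *all* FOLeq algebras is a weaker statement with known short proofs. One can use the Lindenbaum–Tarski algebra [5, §9], or lift a Tarski model, as Dowek and Gabbay do [4] (see also [5, §8]). Neither argument says anything about $\mathrm{Pow}_\sigma(\mathit{Points})$.

For the full theorem, the only proof I know is the original one. It occupies more than thirty numbered results in §§3.4, 6 and 7 of [5], and has two main parts:

- The laws of the σ-powerset are derived by calculations with nested "for all but finitely many" quantifiers.
- Prime filters are built from a chain of finitely supported filter–ideal pairs.

Similar machinery is used for the λ-calculus in [6]. The recent self-contained completeness proofs in [1, 3] concern other semantics.

### What is new

We prove the full theorem, for the same algebra and the same operations, with neither of these parts.

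1. Lemma 3 identifies the σ-powerset with the finitely determined sets for an ordinary monoid action. It also shows that Gabbay's substitution on sets is a plain inverse image.
2. One identity, Lemma 4, then gives both closure under $\forall$ and compatibility of $\forall$ with substitution.
3. We describe points by truth conditions that do not mention derivability. They can then be obtained from the textbook saturation argument, and their deductive closure follows from soundness.

We assume no lemma of [5], no completeness theorem and no form of cut elimination. The original proof uses the admissibility of cut and enumerates all formulas, so it also needs a countable signature. In addition, two of its intermediate statements are false in the generality claimed (Section 8). Our proof uses neither.

Several ingredients are classical. Supports for substitution actions go back to Halmos [8], and were related to nominal supports by Gabbay and Hofmann [7]. Ultrafilters with variables as witnesses are due to Rasiowa and Sikorski [11]. Models in which every element has infinitely many names appear in Butz and Moerdijk [2]. The saturation argument in Lemma 6 is Hintikka's [9, 12].

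## 2. Definitions and statement

The definitions in this section are those of [5]. "Almost all" means "all but finitely many".

### Logic

Fix a signature and a countably infinite set $\mathbb A$ of *atoms*, which serve as variables. Let $\mathit{Tm}$ be the set of terms. Formulas are built from $\bot$, $r\doteq s$ and $R(r_1,\dots,r_n)$ using $\neg,\wedge,\forall$, and are taken up to α-equivalence. We write $\mathrm{fa}$ for free atoms and $[a:=r]$ for capture-avoiding substitution. The formula $\phi\vee\psi$ abbreviates $\neg(\neg\phi\wedge\neg\psi)$.

A sequent is a pair of finite *sets* of formulas, and commas denote union. The axioms are $\Phi,\phi\vdash\phi,\Psi$ and $\Phi,\bot\vdash\Psi$. The rules are:

$$
\frac{\Phi\vdash\phi,\Psi}{\Phi,\neg\phi\vdash\Psi}\qquad
\frac{\Phi,\phi\vdash\Psi}{\Phi\vdash\neg\phi,\Psi}\qquad
\frac{\Phi,\phi,\psi\vdash\Psi}{\Phi,\phi\wedge\psi\vdash\Psi}\qquad
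\frac{\Phi\vdash\phi,\Psi\quad\Phi\vdash\psi,\Psi}{\Phi\vdash\phi\wedge\psi,\Psi}
$$

$$
\frac{\Phi,\phi[a:=r]\vdash\Psi}{\Phi,\forall a.\phi\vdash\Psi}\qquad
\frac{\Phi\vdash\phi,\Psi}{\Phi\vdash\forall a.\phi,\Psi}\ \ (a\notin\mathrm{fa}(\Phi,\Psi))
$$

$$
\frac{\Phi,r\doteq r\vdash\Psi}{\Phi\vdash\Psi}\qquad
\frac{\Phi,s\doteq r,\phi[a:=s]\vdash\Psi}{\Phi,s\doteq r,\phi[a:=r]\vdash\Psi}
$$

### FOLeq algebras

Permutations of $\mathbb A$ move only finitely many atoms. In a set on which they act, $A\subseteq\mathbb A$ *supports* $x$ if every permutation fixing $A$ pointwise fixes $x$. The set is *nominal* if every element has a finite support. We use two elementary facts [10]: a finitely supported $x$ has a least finite support $\mathrm{supp}(x)$, and equivariant maps do not enlarge supports. We write $a\#x$, and call $a$ *fresh* for $x$, if $a\notin\mathrm{supp}(x)$.

Let $U$ be a nominal set containing $\mathbb A$ equivariantly. A *σ-algebra* over $U$ is a nominal set with an equivariant operation $x[a\mapsto u]$, for $u\in U$, satisfying

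$$
\begin{array}{lll}
(\sigma\mathrm{id})& x[a\mapsto a]=x,\\
(\sigma\#)& x[a\mapsto u]=x &\text{if } a\#x,\\
(\sigma\alpha)& x[a\mapsto u]=((b\ a)\cdot x)[b\mapsto u] &\text{if } b\#x,\\
(\sigma\sigma)& x[a\mapsto u][b\mapsto v]=x[b\mapsto v][a\mapsto u[b\mapsto v]] &\text{if } a\ne b,\ a\#v.
\end{array}
$$

We always assume $U$ is *termlike*: it is a σ-algebra over itself, and $a[a\mapsto u]=u$. The main example is $\mathit{Tm}$.

Let $F$ be an equivariant map from $n$-tuples of distinct atoms to a σ-algebra. Put

$$\hat F(u_1,\dots,u_n)=F(c_1,\dots,c_n)[c_1\mapsto u_1]\cdots[c_n\mapsto u_n],$$

where the $c_i$ are distinct and fresh for all the $u_j$. By $(\sigma\alpha)$ their choice does not matter.

A *FOLeq algebra* is a σ-algebra $L$ with an equivariant Boolean algebra structure such that:

- **(F1)** Each $[a\mapsto u]$ is a Boolean homomorphism.
- **(F2)** For all $a,x$ there is a greatest $y\le x$ with $a\#y$, written $\forall_a x$. Moreover $(\forall_a x)[b\mapsto v]=\forall_a(x[b\mapsto v])$ if $a\neq b$ and $a\#v$.
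- **(F3)** There is an equivariant family $e(a,b)\in L$, for $a\ne b$, such that $\hat e(u,u)=\top$ and $\hat e(u,v)\wedge x[a\mapsto u]=\hat e(u,v)\wedge x[a\mapsto v]$.

This is [5, Definition 4.4.3] without its redundant clauses. The general "fresh-finite limits" required there are the elements $\forall_{a_1}\cdots\forall_{a_n}(x_1\wedge\dots\wedge x_m)$, and colimits come from complementation. The law $y\vee\forall_a x=\forall_a(y\vee x)$ for $a\#y$ is also automatic. Indeed, $a$ is fresh for both sides, and any $z$ with $a\#z$ lies below either side exactly when $z\wedge\neg y\le x$.

An *interpretation* assigns to each $n$-ary function or relation symbol an equivariant map $F$ from $n$-tuples of distinct atoms to $U$ or $L$, respectively. Denotations $[\![r]\!]\in U$ and $[\![\phi]\!]\in L$ are defined recursively. An atom denotes itself, a symbol is interpreted by its $\hat F$, equality by $\hat e$, the connectives by the Boolean operations, and $\forall a$ by $\forall_a$. A sequent $\Phi\vdash\Psi$ *holds* if $\bigwedge[\![\Phi]\!]\le\bigvee[\![\Psi]\!]$.

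### The σ-powerset

An *amgis-algebra* over $U$ is a set $P$ with a permutation action and an equivariant operation $p[u\leftarrow a]$ satisfying

$$p[v\leftarrow b][u\leftarrow a]=p[u[b\mapsto v]\leftarrow a][v\leftarrow b]\qquad(a\neq b,\ a\#v).$$

Its elements need not have finite support. It is *exact* if, for each $u$, the condition "$p[u\leftarrow c]=q[u\leftarrow c]$ for almost all $c$" implies $p=q$.

Permutations act pointwise on subsets $X\subseteq P$. Put

$$X[a\mapsto u]=\{p:\ p[u\leftarrow c]\in(c\ a)\cdot X\text{ for almost all }c\}.$$

The *σ-powerset* $\mathrm{Pow}_\sigma(P)$ consists of the finitely supported $X\subseteq P$ such that:

- **(C1)** For each $u$, for almost all $c$, for all $p$: $\ p[u\leftarrow c]\in X\iff p\in X$.
- **(C2)** For each $a$, for almost all $c$, for all $p$: $\ p[c\leftarrow a]\in X\iff(c\ a)\cdot p\in X$.

### Points

A *filter* is a nonempty set $p$ of formulas such that:

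- $\bot\notin p$, and $p$ is closed under $\wedge$;
- if $\phi\in p$ and $\phi\vdash\psi$ is derivable, then $\psi\in p$;
- if $(b\ a)\cdot\phi\in p$ for almost all $b$, then $\forall a.\phi\in p$.

It is *prime* if $\phi\vee\psi\in p$ implies $\phi\in p$ or $\psi\in p$. Let $\mathit{Points}$ be the set of prime filters, with the pointwise permutation action and with $p[r\leftarrow a]=\{\phi:\phi[a:=r]\in p\}$.

**Theorem.** *For every signature the following hold.*

1. *$\mathit{Points}$ is an exact amgis-algebra over $\mathit{Tm}$. Its σ-powerset is a FOLeq algebra, with the set-theoretic Boolean operations and*
$$\forall_aX=\bigcap_{r\in\mathit{Tm}}X[a\mapsto r],\qquad \hat e(r,s)=\{p:\ p[r\leftarrow c]=p[s\leftarrow c]\text{ for almost all }c\}.$$
2. *The maps $\vec a\mapsto f(\vec a)$ and $\vec a\mapsto\{p:R(\vec a)\in p\}$ form an interpretation in this algebra. In this canonical interpretation, $[\![\phi]\!]=\{p:\phi\in p\}$.*
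3. *For any sequent, the following are equivalent: (i) it is derivable; (ii) it holds in every interpretation in every FOLeq algebra; (iii) it holds in the canonical interpretation.*

This contains Theorems 5.2.13, 7.3.6 and 7.3.10, Proposition 7.2.3 and Corollary 7.3.9 of [5].

## 3. Soundness

This is the usual induction, as in [4, 5].

**Lemma 1.** *A derivable sequent holds in every interpretation in every FOLeq algebra.*

*Proof.* By $(\sigma\sigma)$ and $(\sigma\#)$, we have $\hat F(u_1,\dots,u_n)[a\mapsto v]=\hat F(u_1[a\mapsto v],\dots,u_n[a\mapsto v])$. With (F1) and (F2), induction on terms and then on formulas gives

$$\mathrm{supp}[\![\phi]\!]\subseteq\mathrm{fa}(\phi),\qquad[\![\phi[a:=r]]\!]=[\![\phi]\!][a\mapsto[\![r]\!]].$$

The axioms and propositional rules are valid in any Boolean algebra. The equality rules are valid by (F3). The left $\forall$-rule is valid because $\forall_ax=(\forall_ax)[a\mapsto u]\le x[a\mapsto u]$. In the right $\forall$-rule, $a$ is fresh for $z=\bigwedge[\![\Phi]\!]\wedge\neg\bigvee[\![\Psi]\!]$, so $z\le[\![\phi]\!]$ implies $z\le\forall_a[\![\phi]\!]$. ∎

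## 4. Worlds and substitutions

Call a set $p$ of formulas a *world* if:

- **(W1)** $\bot\notin p$; $\ \neg\phi\in p$ iff $\phi\notin p$; and $\phi\wedge\psi\in p$ iff $\phi,\psi\in p$.
- **(W2)** $(r\doteq r)\in p$. If $(r\doteq s)\in p$, then $\phi[a:=r]\in p$ iff $\phi[a:=s]\in p$.
- **(W3)** If $\forall a.\phi\in p$, then $\phi[a:=r]\in p$ for every term $r$. If $\forall a.\phi\notin p$, then $\phi[a:=b]\notin p$ for infinitely many atoms $b$.

Let $W$ be the set of worlds. We work with $W$, and check in Section 7 that $W=\mathit{Points}$.

A *substitution* is a map $\theta:\mathbb A\to\mathit{Tm}$ that fixes almost all atoms. Permutations and the maps $[a:=r]$ are examples. Substitutions act on syntax on the right, and $\theta\eta$ means "first $\theta$, then $\eta$". Let $\theta^a_r$ send $a$ to $r$ and agree with $\theta$ elsewhere. Evaluating at each atom shows that

$$[a:=r]\,\theta=\theta^a_{r\theta},\tag{1}$$

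$$[a:=r]\,\pi=\pi\,[\pi(a):=r\pi]\quad\text{for permutations }\pi,\tag{2}$$

$$[a:=r]\,[b:=s]=[b:=s]\,[a:=r[b:=s]]\quad\text{if }a\ne b,\ a\notin\mathrm{fa}(s).\tag{3}$$

Define $\theta^*p=\{\phi:\phi\theta\in p\}$. Then $(\theta\eta)^*p=\theta^*(\eta^*p)$.

**Lemma 2.** *Let $p$ be a world and $\theta$ a substitution.*

*(a) $\theta^*p$ is a world.*

*(b) If $(r\doteq s)\in p$, then $(\theta^a_r)^*p=(\theta^a_s)^*p$.*

*(c) For each term $r$ there are infinitely many atoms $b$ with $(b\doteq r)\in p$.*

*Proof.* Given $a$ and $\phi$, choose an atom $c$ that occurs in no $b\theta$ with $b\in\mathrm{fa}(\phi)$. Put $\phi'=\phi\theta^a_c$. Then

$$(\forall a.\phi)\theta=\forall c.\phi',\qquad\phi\theta^a_r=\phi'[c:=r],\qquad\phi[a:=r]\theta=\phi'[c:=r\theta].$$

(a) Condition (W1) is clear. Conditions (W2) and (W3) for $\theta^*p,a,\phi$ follow from the same conditions for $p,c,\phi'$. For the second half of (W3), use that $b\theta=b$ for almost all $b$.

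(b) Apply (W2) to the middle identity.

(c) Take $c\notin\mathrm{fa}(r)$. The formula $\forall c.\neg(c\doteq r)$ is not in $p$, since its instance $\neg(r\doteq r)$ is not. Now apply the second half of (W3). ∎

We have $\pi\cdot p=(\pi^{-1})^*p$ and $p[r\leftarrow a]=[a:=r]^*p$. So $W$ is an amgis-algebra, by Lemma 2(a), (2) and (3). It is exact, because $\phi\in p\iff\phi\in p[r\leftarrow c]$ whenever $c\notin\mathrm{fa}(\phi)$.

## 5. The σ-powerset of the worlds

For $X\subseteq W$, define the inverse image

$$X\theta=\{p\in W:\theta^*p\in X\}.$$

This operation preserves complements and arbitrary intersections. It satisfies $(X\theta)\eta=X(\theta\eta)$ and $X\pi=\pi\cdot X$.

Say that a finite set $A$ of atoms *determines* $X$ if $X\theta=X\eta$ whenever $\theta$ and $\eta$ agree on $A$.

**Lemma 3.** *A finite set $A$ determines $X$ if and only if $X\in\mathrm{Pow}_\sigma(W)$ and $A$ supports $X$. In that case $X[a\mapsto r]=X[a:=r]$ for all $a$ and $r$.*

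*Proof.* Suppose $A$ determines $X$. Comparing permutations with the identity shows that $A$ supports $X$. For every $c\notin A$,

$$X[c:=r]=X,\qquad X[a:=c]=X(c\ a),\qquad X(c\ a)[c:=r]=X[a:=r],$$

because in each equation the two substitutions agree on $A$. The first two equations give (C1) and (C2). By definition, $p\in X[a\mapsto r]$ iff $p\in X(c\ a)[c:=r]$ for almost all $c$. So the third gives $X[a\mapsto r]=X[a:=r]$.

Conversely, suppose $A$ supports $X\in\mathrm{Pow}_\sigma(W)$. Let $a\notin A$ and pick $b\ne a$. By (C1) there is $c\notin A\cup\{a,b\}$ with $X[c:=b]=X$. Since $X(a\ c)=X$, identity (2) gives

$$X[a:=b]=X(a\ c)[a:=b]=X[c:=b](a\ c)=X.$$

If $\theta$ and $\eta$ differ only at $a$, then $[a:=b]\theta=[a:=b]\eta$, and hence $X\theta=X\eta$. Two substitutions that agree on $A$ differ at finitely many atoms outside $A$. Change these values one at a time. ∎

Now define $\forall_aX=\bigcap_rX[a:=r]$.

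**Lemma 4.** $(\forall_aX)\theta=\bigcap_rX\theta^a_r$.

*Proof.* By (1), the left side is $\bigcap_rX\theta^a_{r\theta}$, which contains the right side. Conversely, let $p$ belong to the left side and let $r$ be a term. By Lemma 2(c), choose an atom $b$ with $b\theta=b$ and $(b\doteq r)\in p$. Then $p\in X\theta^a_b$, so $p\in X\theta^a_r$ by Lemma 2(b). ∎

**Proposition 5.** *Parts 1 and 2 of the Theorem hold with $W$ in place of $\mathit{Points}$.*

*Proof.* We have seen that $W$ is an exact amgis-algebra. By Lemma 3, $L=\mathrm{Pow}_\sigma(W)$ consists of the finitely determined sets, and $[a\mapsto r]$ acts on it as $[a:=r]$.

*Closure.* Clearly $L$ is a Boolean algebra of sets. Suppose $A$ determines $X$. Then $\bigcup_{a\in A}\mathrm{fa}(a\theta)$ determines $X\theta$. By Lemma 4, $A\setminus\{a\}$ determines $\forall_aX$.

*Substitution.* Equivariance is (2), and $(\sigma\sigma)$ is (3). Each of $(\sigma\mathrm{id})$, $(\sigma\#)$ and $(\sigma\alpha)$ compares two substitutions that agree on $\mathrm{supp}(X)$. Axiom (F1) holds for any inverse image.

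*Quantifier.* We have $a\#\forall_aX$ by the closure step, and $\forall_aX\subseteq X[a:=a]=X$. If $Y\in L$, $Y\subseteq X$ and $a\#Y$, then $Y=Y[a:=r]\subseteq X[a:=r]$ for every $r$. Thus $Y\subseteq\forall_aX$.

Next let $\theta=[b:=s]$ with $a\ne b$ and $a\#s$. Then $\theta^a_r=\theta[a:=r]$, so Lemma 4 reads $(\forall_aX)\theta=\forall_a(X\theta)$. This proves (F2).

*Equality.* Put $|\phi|=\{p\in W:\phi\in p\}$. By definition,

$$|\phi|\theta=|\phi\theta|.\tag{4}$$

So $\mathrm{fa}(\phi)$ determines $|\phi|$, and $\phi\mapsto|\phi|$ is an equivariant map into $L$.

Take $e(a,b)=|a\doteq b|$. By (4), $\hat e(r,s)=|r\doteq s|$, and in particular $\hat e(r,r)=W$. If $p\in|r\doteq s|$, then Lemma 2(b) gives $p[r\leftarrow c]=p[s\leftarrow c]$ for every $c$. This proves (F3).

Conversely, suppose $p[r\leftarrow c]=p[s\leftarrow c]$ for some $c\notin\mathrm{fa}(s)$. The formula $c\doteq s$ lies in the right side, hence in the left, so $(r\doteq s)\in p$. This proves the stated formula for $\hat e$.

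*Denotations.* In the canonical interpretation, $[\![r]\!]=r$. Induction on formulas gives $[\![\phi]\!]=|\phi|$. The atomic case is (4), and the Boolean cases are (W1). For the quantifier, (W3) and (4) give $|\forall a.\phi|=\bigcap_r|\phi[a:=r]|=\forall_a|\phi|$. ∎

## 6. There are enough worlds

**Lemma 6.** *If $\Phi\vdash\Psi$ is not derivable, then some world contains $\Phi$ and is disjoint from $\Psi$.*

*Proof.* Until the last step, use only the finitely many function and relation symbols occurring in the sequent.

*Saturation.* Read the rules upwards, keeping the principal formulas. This is allowed because the two sides of a sequent are sets. Each of the following tasks then enlarges an underivable sequent to an underivable sequent.

| If the sequent has | add |
|---|---|
| $\neg\phi$ on one side | $\phi$ on the other side |
| $\phi\wedge\psi$ on the left | $\phi$ and $\psi$ on the left |
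| $\phi\wedge\psi$ on the right | a suitable one of $\phi,\psi$ on the right |
| $\forall a.\phi$ on the left | $\phi[a:=r]$ on the left |
| $\forall a.\phi$ on the right | $\phi[a:=b]$ on the right, for some fresh $b$ |
| (no condition) | $r\doteq r$ on the left |
| $s\doteq r$ and $\phi[a:=r]$ on the left | $\phi[a:=s]$ on the left |

As $\phi,\psi,a,r,s$ vary, there are countably many tasks. List them so that each occurs infinitely often. Starting from $\Phi\vdash\Psi$, perform each in turn if it applies. Let $\Gamma$ and $\Delta$ be the unions of the left and right sides. The pair $(\Gamma,\Delta)$ fulfils every task that applies to it. No stage is an axiom, so $\Gamma\cap\Delta=\varnothing$ and $\bot\notin\Gamma$.

*The term model.* Write $s\sim r$ if $(s\doteq r)\in\Gamma$. This relation is reflexive. By the last task, if $s\sim r$, then replacing an occurrence of $r$ by $s$ in an atomic member of $\Gamma$ gives a member of $\Gamma$. Replacement in $r\doteq r$, in $r\doteq t$, and in $f(\ldots r\ldots)\doteq f(\ldots r\ldots)$ shows that $\sim$ is symmetric, transitive and a congruence. Replacement also shows that membership of $R(r_1,\dots,r_n)$ in $\Gamma$ depends only on the classes of the $r_i$.

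The classes therefore form a countable structure $M$. When each atom is assigned its own class, each term denotes its class, and an atomic formula is true exactly when it lies in $\Gamma$. By induction on the number of connectives and quantifiers, the first five tasks make every member of $\Gamma$ true and every member of $\Delta$ false.

*Naming.* Interpret the remaining symbols of the signature arbitrarily in $M$. Reassign the atoms outside $\mathrm{fa}(\Phi,\Psi)$ so that every element of $M$ is the value of infinitely many atoms. This is possible because $M$ is countable.

Let $p$ be the set of formulas now true. It contains $\Phi$ and is disjoint from $\Psi$. Conditions (W1), (W2) and the first half of (W3) hold under any assignment. If $\forall a.\phi$ is false, pick a counterexample $m\in M$. Then $\phi[a:=b]$ is false for each of the infinitely many atoms $b$ with value $m$. So $p$ is a world. ∎

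## 7. Proof of the Theorem

We first check that $W=\mathit{Points}$. Since $(b\ a)\cdot\phi=\phi[a:=b]$ for $b\notin\mathrm{fa}(\phi)$, the last filter condition is the contrapositive of the second half of (W3).

Let $p$ be a world. If $\phi\vdash\psi$ is derivable, then $|\phi|\subseteq|\psi|$ by Lemma 1 and Proposition 5. So $p$ is deductively closed. The remaining conditions on a prime filter follow from (W1).

Conversely, let $p$ be a prime filter and pick $\chi\in p$. Each of the following sequents is obtained from an axiom by at most three rule applications:

$$\phi\wedge\psi\vdash\phi,\qquad\phi\wedge\psi\vdash\psi,\qquad\phi\wedge\neg\phi\vdash\bot,\qquad\chi\vdash\phi\vee\neg\phi,$$

$$\chi\vdash r\doteq r,\qquad(s\doteq r)\wedge\phi[a:=r]\vdash\phi[a:=s],\qquad\forall a.\phi\vdash\phi[a:=r].$$

The first four give (W1). The next two, applied to both $\phi$ and $\neg\phi$, give (W2). The last gives the first half of (W3). So $p$ is a world.

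Parts 1 and 2 are now Proposition 5. In part 3, (i) implies (ii) by Lemma 1, and (iii) is a special case of (ii). If (i) fails for $\Phi\vdash\Psi$, then Lemma 6 gives a point that lies in $[\![\phi]\!]$ for every $\phi\in\Phi$ and in $[\![\psi]\!]$ for no $\psi\in\Psi$. So (iii) fails. ∎

## 8. Two intermediate statements of the original proof

This section is not needed for the Theorem. It explains why we have not reproved two more general statements of [5].

**Arbitrary σ-powersets.** Theorems 6.2.5 and 6.4.1 of [5] assert that $\bigcap_uX[a\mapsto u]$ provides the quantifier in $\mathrm{Pow}_\sigma(P)$ for every amgis-algebra $P$. This fails even for exact $P$.

Take $U=\mathbb A$. Let $P$ be the exact amgis-algebra of all binary relations on $\mathbb A$, with

$$p[u\leftarrow c]=\{(x,y):(x[c:=u],\,y[c:=u])\in p\}.$$

For distinct $a,b$, the set $X=\{p:(a,b)\in p\}$ lies in $\mathrm{Pow}_\sigma(P)$. With the asserted quantifier, $Y=\neg\forall_b\neg X$ is the set of relations in which $a$ has a successor. Likewise $Y[a\mapsto u]$ is the set of those in which $u$ has a successor. Hence $Z=\forall_aY$ is the set of relations in which every atom has a successor.

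Let $p\in Z$ be the graph of a fixed-point-free involution $\mu$ of $\mathbb A$. For every $c\ne u$, the atom $\mu(c)$ has no successor in $p[u\leftarrow c]$. So $Z$ violates (C1). It also violates $(\sigma\#)$, since it has empty support but $p\notin Z[a\mapsto u]$. For $\mathit{Points}$, Lemma 2(c) removes this obstruction: losing one name never loses an element.

**Separating filters from ideals.** Theorem 7.1.20 of [5] asserts that a finitely supported filter disjoint from a finitely supported ideal extends to a prime filter disjoint from that ideal. Here an ideal is a nonempty proper set of formulas, closed under $\vee$ and downwards under entailment.

Take the filter of consequences of $\neg\forall a.\neg R(a)$, and the ideal of formulas entailing some $R(b_1)\vee\dots\vee R(b_n)$ with the $b_i$ atoms. Both have empty support. They are disjoint, as one sees in a structure where $R$ is nonempty but all atoms take values outside $R$. Yet by (W3), every prime filter containing $\neg\forall a.\neg R(a)$ contains some $R(b)$. Completeness needs only the case of a principal filter and a principal ideal, which Lemma 6 supplies.
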